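\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\kw}{\mathcal W}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\parindent0cm

\title[Optimality of the $\gamma$-Invariant]{Optimality of the
  $\gamma$-Invariant for the Smoothness of Equisingular Families of
  Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Greuel, Lossen and Shustin proved that the family of irreducible
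  plane curves of degree $d$ with singular points of types
  $\ks_1,\ldots,\ks_r$ is empty or smooth of the expected dimension if
  \[
    \sum_{j=1}^r\gamma(\ks_j)<(d+3)^2,
  \]
  and Keilen carried this over to other surfaces. We show that every
  single coefficient in this inequality is best possible, up to a term
  which is linear in the Tjurina number. If, for an arbitrary
  topological or analytical type $\ks$, the number $\gamma(\ks)$ is
  replaced by a non-negative number not exceeding
  $\gamma(\ks)-5\tau^*(\ks)$, then the criterion becomes false: it
  admits families which are not even smooth. Besides points of type
  $\ks$ their members have only points $A_k$ and ordinary multiple
  points, and such families exist on every smooth projective
  surface. For curves with ordinary $m$-fold points alone we show that
  the coefficient $2m^2$ is asymptotically optimal.
\end{abstract}

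\maketitle

\section{Introduction}

By a theorem of Severi (cf.~\cite{Sev21}) the nodes of a plane curve
always impose independent conditions. For other singularities this
fails. Segre found in \cite{Seg29} families of cuspidal curves whose
dimension is too large, and Luengo found in \cite{Lue87} equisingular
families which are singular. One therefore wants to know how much each
singular point contributes to a possible failure of T-smoothness,
i.\,e.\ of smoothness together with the expected dimension.

Chiantini and Sernesi brought Bogomolov instability to bear on this
question for nodal curves (cf.~\cite{CS97}), and in \cite{GLS97} their
method was extended to all singularities. Then Greuel, Lossen and
Shustin introduced in \cite{GLS00} the $\gamma$-invariant, which we
use in the version of Keilen \cite{Kei05}. According to Theorem~2.1
there, a family $V^{irr}_{|D|}(\ks_1,\ldots,\ks_r)$ of curves of
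degree at least three in the plane, or of curves on a K3-surface of
Picard number one, is empty or T-smooth provided that
\begin{equation}\label{eq:crit}
  \sum_{j=1}^r\gamma(\ks_j)<(D-K_\Sigma)^2.
\end{equation}
Keilen obtains conditions of the same shape on several other classes
of surfaces.

The invariant $\gamma(\ks)$ is a maximum over all local configurations
which the proof of \eqref{eq:crit} has to allow for. It may be as
large as the square of the Tjurina number, and nothing in that proof
says that the worst local configuration is ever realised by an
obstructed projective curve. In \cite{GLS00} it is conjectured that
$\gamma$ is nevertheless the correct invariant for topological types,
in the sense that for some absolute constant $A$ and every $\ks$
infinitely many families of plane curves of degree $d$ with $r$ points
of type $\ks$ and $r\gamma(\ks)\leq Ad^2$ are empty or not T-smooth.
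The survey \cite{GLS06}, Section~7, records this for
semiquasihomogeneous topological types, and the analogous statement
for analytical types only for the simple singularities. The known
series of examples, which go back to \cite{Shu94,Shu97,GLS97}, are
written down for one class of singularities at a time. They show that
the coefficients for nodes and cusps are sharp, and in several further
cases that only a constant factor can be gained (cf.~\cite{GS20},
Section~4).

Here we give one construction which works for \emph{all} topological
and analytical types, on \emph{all} surfaces, and which loses no
constant factor. It shows that a coefficient $\gamma(\ks)$ in
\eqref{eq:crit} which is at least $5\tau^*_{ci}(\ks)$ cannot be
lowered to
\[
  \gamma(\ks)-\tfrac43\cdot\tau^*_{ci}(\ks),
\]
even if one asks for smoothness only. In particular, along any
sequence of types for which $\gamma/\tau^*_{ci}$ tends to infinity,
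the possible gain is a factor tending to one.

This is a statement about the criterion \eqref{eq:crit} as it stands,
that is, for arbitrary collections of singularities. Our curves have
auxiliary points $A_k$ and ordinary multiple points, counted with
their full $\gamma$-invariant, and the points of type $\ks$ make up a
positive but small part of the sum. We thus do not settle the above
conjecture on curves with one type of singularity. We can dispense
with the auxiliary points if $\ks$ is an ordinary multiple point.

As in the examples of Segre and Shustin, the model for our equations
is $B^a+G^2W$, the dependence of the conditions is a Cayley--Bacharach
relation, and the passage from the plane to other surfaces is a
pull-back (cf.\ also \cite{Mar07}). The new point is to insert
arbitrary local data into this model. We place them on a rational
curve, correct $B^a$ there by a rational function with few zeros and
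poles, and extend this function to the first order neighbourhood of
the curve as a constant of a vector field whose normal component
is~$B$.

The rest of this section fixes the notation and collects the facts we
need. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}.

\subsection{General Assumptions and Notations}
We work over $\C$. By $\Sigma$ we mean a smooth projective surface,
and by $K_\Sigma$ a canonical divisor on it. Irreducible curves are
reduced. We write $R=\C\{x,y\}$, $\m$ for the maximal ideal,
$i(f,g)=\dim_\C R/\langle f,g\rangle$, and $\delta(g)$ for the
delta-invariant of a reduced germ $g$. In local computations sections
of line bundles are regarded as functions.

\begin{lemma}\label{lem:reg}
  Let $\kj$ be the ideal sheaf of a set of nodes of a reduced plane
  curve of degree $e$, let $\m_o$ be that of a point, and let
  $N,c\geq0$. For $k\geq c(e-1)+N$ the sheaf $\m_o^N\kj^c(k)$ is
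  globally generated and its first cohomology vanishes.
\end{lemma}

\begin{proof}
  If $\mathcal A$ is the adjoint ideal of the curve and
  $\widetilde\Delta$ its normalisation, then $\mathcal A(e-2)$ is an
  extension of the direct image of $\omega_{\widetilde\Delta}(1)$ by
  $\ko_{\PP^2}(-2)$. Hence $H^1\big(\mathcal A(e-2)\big)=0$, so that
  $H^1\big(\kj(e-2)\big)=0$ and $\kj$ is $(e-1)$-regular. For ideal
  sheaves of finite schemes the Castelnuovo--Mumford regularity of a
  product is at most the sum of the regularities (cf.~\cite{Sid02}).
\end{proof}

\subsection{Singularity Types}\label{subsec:types}
Let $f\in\m^2$ be a reduced germ representing the type $\ks$. If $\ks$
is analytical, $I^*(f)$ stands for the Tjurina ideal
$\langle f,f_x,f_y\rangle$. If $\ks$ is topological, it stands for the
equisingularity ideal of \cite{Wah74}. We set
$\tau^*(\ks)=\dim_\C R/I^*(f)$.

Let $I$ be a complete intersection ideal with
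$I^*(f)\subseteq I\subseteq\m$ and of colength $\ell$. Every $g\in I$
satisfies $i(f,g)>\ell$ (cf.~\cite{Shu97}, Lemma~4.1), and one defines
\[
  \gamma(f;I)=\max\left\{4\ell,\ \frac{i(f,g)^2}{i(f,g)-\ell}
    \ \Big|\ g\in I,\ i(f,g)\leq2\ell\right\}.
\]
The maxima of $\ell$ and of $\gamma(f;I)$, taken over all such $f$ and
$I$, are denoted by $\tau^*_{ci}(\ks)$ and $\gamma(\ks)$. The latter
is the invariant $\gamma_1^*(\ks)$ of \cite{Kei05}. One has
$\tau^*_{ci}\leq\tau^*$ and
$4\tau^*_{ci}\leq\gamma\leq(\tau^*_{ci}+1)^2$. Writing $M_m$ for the
topological type of an ordinary $m$-fold point, $m\geq3$, we have by
\cite{KL04}
\begin{equation}\label{eq:values}
  \gamma(A_{k-1})=k^2\qquad\text{and}\qquad\gamma(M_m)=2m^2.
\end{equation}
The equisingularity ideal is the Tjurina ideal for $A_k$, and it is
$\langle f_x,f_y\rangle+\m^m$ for $M_m$.

\subsection{Equisingular Families}\label{subsec:families}
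By $V=V^{irr}_{|D|}(\ks_1,\ldots,\ks_r)$ we denote the locally closed
subscheme of $|D|$ whose points are the irreducible curves having
exactly $r$ singular points, of the types $\ks_1,\ldots,\ks_r$
(cf.~\cite{GL96}). Topological and analytical types may occur
together, and we call a deformation of a singular point
\emph{equisingular} if it preserves the type in the respective sense.
Near a curve $C=\{F=0\}$ the scheme $V$ is the preimage of the product
of the equisingular strata in the semiuniversal deformations of the
singular points $p$ of $C$. These strata are smooth, and with
$I^*_p=I^*(F)\subset\ko_{\Sigma,p}$ we have:
\begin{enumerate}
\item[(T1)] The tangent space of $V$ at $C$ consists of the
  $s\in H^0(\Sigma,D)$ which lie in all $I^*_p$, taken modulo $F$.
\item[(T2)] If $F+ts+t^2s_2$ and $F+ts+t^2s_2'$ are both equisingular
  at $p$ over $\C[t]/\langle t^3\rangle$, then $s_2-s_2'\in I^*_p$.
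\end{enumerate}
The family is \emph{T-smooth} at $C$ if it is smooth there of
dimension $\dim|D|-\sum_j\tau^*(\ks_j)$.

\section{The Main Results}\label{sec:main}

In this section $\Sigma$ is any smooth projective surface and $H$ is
any ample divisor on it.

\subsection{Arbitrary Singularity Types}

\begin{theorem}\label{thm:main}
  Let $\ks$ be a topological or analytical singularity type with
  $\gamma(\ks)\geq5\tau^*_{ci}(\ks)$. Then there are integers $a\geq4$
  and $e\geq1$ and a real number $\eta>0$ with the following
  property. For every sufficiently large $n$ set
  \[
    D=a\cdot(enH+K_\Sigma)\qquad\text{and}\qquad r=n^2H^2.
  \]
  There are types $\kt_1,\ldots,\kt_q\in\{A_{a-2},A_{a-1},A_a,M_a\}$
  such that
  \begin{equation}\label{eq:main}
    r\cdot\Big(\gamma(\ks)-\tfrac43\cdot\tau^*_{ci}(\ks)\Big)
    +\sum_{j=1}^q\gamma(\kt_j)<(1-\eta)\cdot D^2,
  \end{equation}
  while $V^{irr}_{|D|}(r\ks,\kt_1,\ldots,\kt_q)$ is non-empty and not
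  smooth.\hfill$\Box$
\end{theorem}

We spell out what this means for the plane. The same applies to any
other surface.

\begin{corollary}\label{cor:plane}
  Let $\phi$ be a non-negative function on singularity types such that
  every family $V^{irr}_{|D|}(\ks_1,\ldots,\ks_r)$ of plane curves of
  large degree $d$ with
  \[
    \sum_{j=1}^r\phi(\ks_j)<d^2
  \]
  is empty or smooth. Suppose that $\phi\leq\gamma$ on the types $A_k$
  and $M_m$. Then
  \[
    \phi(\ks)>\gamma(\ks)-5\tau^*_{ci}(\ks)
  \]
  for every topological or analytical type $\ks$. If
  $\gamma(\ks)\geq5\tau^*_{ci}(\ks)$, then even
  \[
    \phi(\ks)>\gamma(\ks)-\tfrac43\cdot\tau^*_{ci}(\ks)
    \geq\tfrac{11}{15}\cdot\gamma(\ks).
  \]
\end{corollary}

Indeed, the second assertion is immediate from \eqref{eq:main}, and in
the remaining case the right hand side of the first one is
negative. In that case there is little to gain in any event. If
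$\gamma(\ks)<5\tau^*_{ci}(\ks)$ and
$r\gamma(\ks)\geq\frac52d(d+3)$, then the expected dimension of the
family of plane curves of degree $d$ with $r$ points of type $\ks$ is
negative.

For instance, let $\ks$ be the analytical type of $x^m+y^m$ with
$m\geq4$. Here $\tau^*_{ci}(\ks)=(m-1)^2$, and a general element of
the Tjurina ideal shows that $\gamma(\ks)\geq m^2(m-1)$. Thus
$\phi(\ks)$ has to grow at least like $m^3$, although the Tjurina
number and the $\gamma$-invariant of the underlying topological type
are only quadratic in $m$.

\subsection{Ordinary Multiple Points}
It follows from the genus formula that the coefficient
$\gamma(M_m)=2m^2$ has the right order of magnitude
(cf.~\cite{GLS06}, Section~3). For large $m$ that argument leaves room
for a factor two. This factor cannot be gained.

\begin{theorem}\label{thm:ordinary}
  Let $m\geq3$ and $e\geq4$. For every sufficiently large $n$ set
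  \[
    D=m(e-1)nH\qquad\text{and}\qquad r=\tbinom e2\cdot n^2H^2,
  \]
  so that $r\cdot\gamma(M_m)=\frac e{e-1}\cdot D^2$. Then
  $V^{irr}_{|D|}(rM_m)$ is non-empty and not T-smooth.\hfill$\Box$
\end{theorem}

Letting $e$ grow we see that for curves with ordinary $m$-fold points
Condition \eqref{eq:crit} is asymptotically optimal in the sense of
\cite{GLS06}.

\section{The Proofs}\label{sec:proofs}

The proof of \eqref{eq:crit} attaches to an obstructed curve $C$ a
curve $\Delta$ of small degree which has high contact with $C$ at its
singular points. We reverse this and begin with $\Delta$. Most of the
work is contained in the following lemma.

\begin{lemma}\label{lem:model}
  Let $g\in\m$ be reduced, let $f,b\in\m$ be prime to $g$, let
  $a\geq4$ and $N\geq1$, and set $\kappa=i(f,g)-a\cdot i(b,g)$.
  For arbitrarily large $e$ there are ternary forms $G$, $B$ and $F_0$
  of degrees $e$, $e-1$ and $a(e-1)$, and a point $o$ on the curve
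  $\Delta=\{G=0\}$, with the following properties.

  The curve $\Delta$ is reduced, and away from $o$ it has only nodes.
  The zeros on $\Delta$ of $B$, and likewise those of $F_0$, are $o$,
  these nodes and a finite set $Q$ of smooth points. In suitable local
  coordinates, and after multiplying each of the three forms by a
  unit, we have:
  \begin{enumerate}
  \item[(a)] At $o$: $G=g$, and $B\equiv b$, $F_0\equiv f$ modulo
    $\m^N$.
  \item[(b)] At each of the nodes: $G=xy$, $B=x+y$, and for some
    $c_1,c_2\in\C^*$
    \[
      F_0\equiv c_1\big(x^a+ax^{a-1}y\big)+c_2\big(y^a+axy^{a-1}\big)
      \mod x^2y^2\m^{a-4}+\m^{a+1}.
    \]
  \item[(c)] At $p\in Q$: $G=y$, $B=x$, and $F_0\equiv x^{k_p}$ modulo
    $\langle x^{k_p-1}y,y^2\rangle$, where $|k_p-a|\leq1$.
  \item[(d)] The number $\nu$ of points $p\in Q$ with $k_p\neq a$ is
    at most $2\delta(g)+|\kappa|+2$.
  \end{enumerate}
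\end{lemma}

\begin{proof}
  Let $\ko=R/\langle g\rangle$, let $\km$ be its total ring of
  fractions, and let $\delta=\delta(g)$. Choose a set
  $\Theta\subset\C\subset\PP^1$ with one point for each branch of $g$,
  and a normalisation $\psi_0:(\PP^1,\Theta)\to(\C^2,0)$ of $\{g=0\}$.
  This identifies $\km$ with the ring of meromorphic germs along
  $\Theta$. For any given $j$, all elements of $\km$ which vanish to a
  sufficiently high order lie in $\m^j\ko$.

  \smallskip
  \emph{Step 1: A rational function.}
  Let $\Gamma$ be the projective curve with normalisation $\PP^1$
  which is smooth off the image of $\Theta$ and has there the single
  analytic local ring $\ko$. Its arithmetic genus is $\delta$, and
  $f/b^a\in\km^*$ defines a Cartier divisor $E$ of degree $\kappa$ on
  $\Gamma$, supported at that point. Fix
  $p_0\in\PP^1\setminus\Theta$, and integers $n_\pm$ with
  $n_--n_+=\kappa+1$ and $\min\{n_+,n_-\}=\delta$. Since
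  $n_\pm\geq\delta$, the classes of the reduced effective divisors of
  degree $n_\pm$ which avoid $\Theta\cup\{p_0\}$ contain a dense open
  subset of the irreducible variety $\Pic^{n_\pm}(\Gamma)$. Hence
  there are two such divisors $P_\pm$ for which $E+p_0+P_+-P_-$ is the
  divisor of a rational function $\rho$ on $\Gamma$.

  The function $\rho$ vanishes at $p_0$, so it is not constant.
  Outside $\Theta$ it has only simple zeros and poles, and they form a
  set $P$ with
  \[
    \#P\leq2\delta+|\kappa|+2.
  \]
  Moreover $\rho\,b^a/f\in\ko^*$. Multiplying $f$ by a unit we may
  assume that the meromorphic germ $\varrho=f/b^a$ on $(\C^2,0)$
  restricts to $\rho$ on $\{g=0\}$.

  \smallskip
  \emph{Step 2: A local vector field.}
  As $\varrho$ is non-constant on every branch of $g$, the expression
  \[
    w_0=b\cdot\frac{\varrho_x\partial_y-\varrho_y\partial_x}
    {\varrho_xg_y-\varrho_yg_x}
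  \]
  is a vector field along $\{g=0\}$ with coefficients in $\km$. It
  satisfies $w_0(g)=b$ and $w_0(\varrho)=0$. Choose $N'\geq N$ with
  \begin{equation}\label{eq:Nprime}
    \m^{N'}\subseteq b^a\m^N+\langle g^2\rangle,
  \end{equation}
  and then $M$ so large that, whenever $w-w_0$ vanishes to order at
  least $M$ along $\Theta$,
  \begin{equation}\label{eq:M}
    w(g)-b\in\m^{N'}\ko\qquad\text{and}\qquad
    w(\varrho)/w(g)\in\m^N\ko.
  \end{equation}
  These choices are not affected by automorphisms of $(\C^2,0)$.

  \smallskip
  \emph{Step 3: A rational curve.}
  Let $o=(1:0:0)$, and write $\psi_0=\big(x(t),y(t)\big)$. Let
  $\Pi\in\C[t]$ have zero set $\Theta$ and vanish there to such a high
  order that its holomorphic multiples lie in $\m^2\ko$. Set
  $k=M\cdot\#\Theta+\#P$ and fix $e_1\geq\deg\Pi+2k+6$. Let $\psi$ be
  general among the triples of polynomials of degree at most $e_1$
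  which are congruent to $\big(1,x(t),y(t)\big)$ modulo $\Pi$ along
  $\Theta$.

  The $1$-jets of such a triple at any three points of
  $\PP^1\setminus\Theta$ can be prescribed. The usual dimension count
  therefore shows that $\psi$ defines a birational morphism from
  $\PP^1$ onto a plane curve $\Delta_1=\{G_1=0\}$ of degree $e_1$,
  that $\psi^{-1}(o)=\Theta$, that $\Delta_1\setminus\{o\}$ has only
  nodes, and that $P$ is mapped to smooth points. Since
  $\psi-\psi_0$ has its affine components in $\m^2\ko$, there is an
  automorphism of $(\C^2,0)$ which takes $\psi_0$ to $\psi$. We
  transport $f$, $g$, $b$ and $w_0$ by it. Thus from now on
  $\psi=\psi_0$ near $\Theta$, and $G_1=u_1g$ at $o$ with a unit
  $u_1$.

  The triple $(\Pi,t^k\Pi,t^{2k}\Pi)$ satisfies no relation with
  coefficients of degree less than $k$. This is an open condition
  which is invariant under scaling, and any multiple of that triple
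  may be added to $\psi$. So the general $\psi$ satisfies no such
  relation either, and the Euler sequence gives
  \begin{equation}\label{eq:split}
    \kw:=\psi^*\big(T_{\PP^2}(-1)\big)\cong
    \ko_{\PP^1}(k_1)\oplus\ko_{\PP^1}(k_2)
    \quad\text{with}\quad k_1,k_2\geq k.
  \end{equation}

  \smallskip
  \emph{Step 4: A global vector field.}
  By \eqref{eq:split} the bundle $\kw(-M\Theta-P)$ is globally
  generated and has no first cohomology. Hence $\kw$ has rational
  sections $w$ which are regular outside $\Theta$, vanish on $P$, and
  are such that $w-w_0$ vanishes to order at least $M$ along $\Theta$.
  We take a general one. By Euler's identity $\beta=w(G_1)$ is a
  well-defined rational section of $\psi^*\ko_{\PP^2}(e_1-1)$.

  Outside $\Theta$ the map $dG_1:\kw\to\psi^*\ko_{\PP^2}(e_1-1)$
  vanishes exactly at the preimages of the nodes, and there to first
  order. So by Bertini's Theorem all zeros of $\beta$ outside $\Theta$
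  are simple. They are the preimages of the nodes, where $w$ is
  transversal to the respective branch, and a set $Q\supseteq P$,
  which we identify with a set of smooth points of $\Delta_1$. Along
  $\Theta$ we have $\beta=u_1w(g)\in u_1b+\m^{N'}\ko$ by \eqref{eq:M}.
  It follows that $\beta$ descends to a section of
  $\ko_{\Delta_1}(e_1-1)$. It is thus the restriction of a form $B_1$
  of degree $e_1-1$, and at $o$
  \[
    B_1\equiv u_1\cdot(b+cg)\mod\m^{N'}
  \]
  for some $c\in R$.

  \smallskip
  \emph{Step 5: The forms $G$ and $B$.}
  The germs $1/\Lambda$, where $\Lambda$ is a linear form with
  $\Lambda(o)\neq0$, span $R/\m^{N'}$. Take $e$ with
  $e-e_1>\dim_\C R/\m^{N'}$ and $e\geq N+2$, and take general linear
  forms $\Lambda_1,\ldots,\Lambda_{e-e_1}$. All but any one of the
  $1/\Lambda_j$ still span, so there are \emph{non-zero} constants
  $\mu_j$ with $\sum_j\mu_j/\Lambda_j\equiv-c$ modulo $\m^{N'}$. Set
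  \[
    G=G_1\cdot\prod_j\Lambda_j\qquad\text{and}\qquad
    B=G\cdot\bigg(\frac{B_1}{G_1}+\sum_j\frac{\mu_j}{\Lambda_j}\bigg).
  \]
  The lines avoid $o$ and $Q$, and $\Delta\setminus\{o\}$ has only
  nodes. With the unit $U=u_1\prod_j\Lambda_j$ we have at $o$
  \begin{equation}\label{eq:GB}
    G=Ug\qquad\text{and}\qquad B\equiv Ub\mod\m^{N'}.
  \end{equation}
  The form $B$ restricts to $\beta\cdot\prod_j\Lambda_j$ on $\Delta_1$
  and to $\mu_jG/\Lambda_j$ on the $j$-th line. On
  $\Delta\setminus\{o\}$ it therefore has simple zeros on $Q$ and on
  both branches of each node, and no others. This yields coordinates
  in which $G$ and $B$ are as in (b) and (c).

  \smallskip
  \emph{Step 6: A section on the double curve.}
  Extend $\rho$ to a rational function on $\PP^2$. Since
  $w(G_1)\neq0$, we can correct the extension by a rational multiple
  of $G_1$ and obtain $\tilde\rho$ with
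  \[
    \tilde\rho|_{\Delta_1}=\rho\qquad\text{and}\qquad w(\tilde\rho)=0.
  \]
  Let $d=a(e-1)$, and let $\Psi$ be the rational section of
  $\ko_{2\Delta}(d)$ which equals $\tilde\rho B^a$ on $2\Delta_1$ and
  $B^a$ on the double lines. We claim that $\Psi$ is regular, and we
  exhibit a representative at each point.

  On a branch $\{y=0\}$ of $\Delta_1$ at a point other than $o$ we
  have
  \begin{equation}\label{eq:rho}
    \tilde\rho\equiv\rho(x)\cdot\bigg(1-y\cdot
    \frac{\rho'(x)}{\rho(x)}\cdot\frac{w(x)}{w(y)}\bigg)\mod y^2.
  \end{equation}
  Outside $Q$ both $\rho$ and $w(y)$ are units, so this is a regular
  unit. In particular, $\Psi$ is regular and non-zero at the smooth
  points of $\Delta$ outside $Q\cup\{o\}$. At a node, $\Psi$ equals
  $\rho_1(x+y)^a$ modulo $y^2$ and $\rho_2(x+y)^a$ modulo $x^2$, with
  units $\rho_1$ and $\rho_2$. It is thus represented by
  \begin{equation}\label{eq:node}
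    \rho_1\cdot\big(x^a+ax^{a-1}y\big)+
    \rho_2\cdot\big(y^a+axy^{a-1}\big).
  \end{equation}

  At $p\in Q$ the function $w(y)$ has a simple zero. If $p\notin P$,
  then $\rho'/\rho$ is regular. If $p\in P$, then $\rho'/\rho$ has a
  simple pole, but $w(x)$ vanishes. In both cases the coefficient of
  $y$ in the bracket in \eqref{eq:rho} has at most a simple pole. As
  $B=x$, we see that $\Psi$ is represented by a germ as in (c), with
  $k_p=a+\ord_p\rho$. This also gives (d).

  At $o$ we compute in the total ring of fractions of
  $R/\langle g^2\rangle$. There $\tilde\rho-\varrho=g\theta$ for some
  $\theta\in\km$. Applying $w$ we find $\theta=-w(\varrho)/w(g)$,
  which lies in $\m^N\ko$ by \eqref{eq:M}. Now
  \[
    \Psi-U^af=g\theta B^a+f\cdot\frac{B^a-(Ub)^a}{b^a},
  \]
  and by \eqref{eq:GB} and \eqref{eq:Nprime} the last fraction is
  represented by an element of $\m^N$. So $\Psi$ has a representative
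  in $U^af+\m^N$. This proves the claim.

  \smallskip
  \emph{Step 7: The form $F_0$.}
  Since $H^1\big(\ko_{\PP^2}(d-2e)\big)=0$, the section $\Psi$ is the
  restriction of a form of degree $d$. At $o$ and at each node this
  form differs from the representative just found by a multiple of
  $G^2$. Let $\kj$ be the ideal sheaf of the nodes of
  $\Delta\setminus\{o\}$, and set
  \begin{equation}\label{eq:N}
    \kn=\m_o^N\cdot\kj^{a-4}.
  \end{equation}
  We have $d-2e=(a-4)(e-1)+2e-4$ and $2e-4\geq N$. By
  Lemma~\ref{lem:reg} the sheaf $\kn(d-2e)$ is globally generated and
  has no first cohomology. Subtracting a multiple of $G^2$ we
  therefore obtain a form $F_0$ for which all these differences lie in
  $G^2\kn$. It satisfies (a), (b) and (c).
\end{proof}

The next lemma is the Cayley--Bacharach relation which these local
forms are designed to produce.

\begin{lemma}\label{lem:residue}
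  Let $C=\{F=0\}\in|D|$ be a reduced curve on $\Sigma$, let
  $\Delta=\{G=0\}$ have no component in common with $C$, and let
  $B\in H^0(\Sigma,\Delta+K_\Sigma)$. For $p\in C\cap\Delta$ let
  \[
    \lambda_p(s)=\Res_p\frac{s\cdot B}{F\cdot G}
  \]
  be the Grothendieck residue. Then
  \begin{equation}\label{eq:relation}
    \sum_{p\in C\cap\Delta}\lambda_p(s)=0
    \qquad\text{for all }s\in H^0(\Sigma,D).
  \end{equation}
  Suppose that at $p$ the germs $G$, $B$ and $F$ have, up to units,
  the shape of $G$, $B$ and $F_0$ in Lemma~\ref{lem:model}\,(b)
  respectively (c), and that $(C,p)$ is of type $M_a$ respectively
  $A_{k_p-1}$. Then $\lambda_p$ is non-zero and vanishes on $I^*_p$.
  In case (b) we may also allow $a=3$, the congruence being modulo
  $\m^4$.
\end{lemma}

\begin{proof}
  Equation \eqref{eq:relation} is the Global Residue Theorem. By local
  duality (for both see \cite{GH78}, Section~5.1) it remains to check
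  that $B\notin\langle F,G\rangle$, which is clear, and that
  $B\cdot I^*_p\subseteq\langle F,G\rangle$.

  In case (c) we have $I^*_p\subseteq\langle y,x^{k_p-1}\rangle$ and
  $\langle F,G\rangle=\langle y,x^{k_p}\rangle$, so we are done. In
  case (b)
  \[
    F_x\equiv F_y\equiv a\cdot\big(c_1x^{a-1}+c_2y^{a-1}\big)
    \mod\langle xy\rangle+\m^a.
  \]
  Since $I^*_p=\langle F_x,F_y\rangle+\m^a$, this gives
  \[
    (x+y)\cdot I^*_p\subseteq
    \langle xy,\,c_1x^a+c_2y^a\rangle+\m^{a+1}=\langle F,G\rangle.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{The local data.}
  Choose $f$ and $I$ with $\gamma(f;I)=\gamma(\ks)$, and let $\ell$ be
  the colength of $I$. By assumption $\gamma(\ks)\geq5\ell$, so the
  maximum defining $\gamma(f;I)$ is attained at some $g\in I$. The
  function $j^2/(j-\ell)$ decreases for $\ell<j\leq2\ell$, and a
  general linear combination of two generators of $I$ has the least
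  order among the elements of $I$ on every branch of $f$. We may thus
  take for $g$ a general member of that pencil. Then $g$ is reduced,
  $I=\langle g,h\rangle$ for some $h$, and $f\equiv bh$ modulo $g$ for
  some $b$. Setting
  \[
    \varepsilon=i(b,g)=i(f,g)-\ell,
  \]
  we have $1\leq\varepsilon\leq\ell$ and
  \begin{equation}\label{eq:local}
    \gamma(\ks)=\frac{i(f,g)^2}{\varepsilon},\qquad
    b\cdot I^*(f)\subseteq b\cdot I\subseteq\langle f,g\rangle.
  \end{equation}
  From $(\ell+\varepsilon)^2\geq5\ell\varepsilon$ we get
  $\varepsilon<\frac25\ell$. Hence $\ell\geq3$, and an integer $a$
  nearest to $i(f,g)/\varepsilon>\frac72$ satisfies
  \[
    a\geq4\qquad\text{and}\qquad|\kappa|\leq\tfrac\varepsilon2,
    \quad\text{where }\kappa=i(f,g)-a\varepsilon.
  \]
  Let $n_z$ be the multiplicities of $g$ at the proper and infinitely
  near base points $z$ of the pencil. The theorems of Noether and
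  Bertini give $\ell=\sum n_z^2$ and $2\delta(g)=\sum n_z(n_z-1)$. As
  $\ell>1$ we have $\sum n_z\geq2$, that is,
  \begin{equation}\label{eq:delta}
    2\delta(g)+2\leq\ell.
  \end{equation}

  Choose $N$ such that $\m^N\subseteq\m\cdot\langle f,g\rangle$, and
  such that every family of germs in $f+\m^N$ is analytically trivial
  and all its members have the ideal $I^*(f)$. This is possible by
  finite determinacy, since for large $N$ the trivialising
  automorphisms are congruent to the identity modulo a power of $\m$
  contained in $I^*(f)$. Apply Lemma~\ref{lem:model} to $f$, $g$, $b$,
  $a$ and $N$, with $e\geq N+2\ell+2$. We then have
  $e-2\geq N+\nu$. So there is a product $T$ of $e-2$ linear forms,
  prime to $G$, which lies in $\m_o^N$ and vanishes at all $p\in Q$
  with $k_p=a+1$.

  \smallskip
  \emph{The curve.}
  Let $n$ be so large that $L=nH$ and $L+K_\Sigma$ are very ample, and
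  let $\pi:\Sigma\to\PP^2$ be the finite morphism of degree $r=L^2$
  given by three general sections of $L$. It is \'etale over $o$, the
  nodes and $Q$, and by generic transversality
  $\Delta'=\pi^*\Delta\in|eL|$ is smooth over the smooth locus of
  $\Delta$. We denote the pull-backs of $G$, $B$, $F_0$ and $T$, and
  of the ideal sheaf $\kn$ from \eqref{eq:N}, by the same letters. Let
  $Z$ be a general section of $L+K_\Sigma$. It cuts out on $\Delta'$ a
  reduced set $Q_Z$ of smooth points at which $BT\neq0$. Set
  \[
    B'=ZB\in H^0(\Sigma,\Delta'+K_\Sigma)\qquad\text{and}\qquad
    F=Z^aF_0+G^2W\in H^0(\Sigma,D),
  \]
  where $W$ is a general section of
  \begin{equation}\label{eq:W}
    \kn(D-2\Delta')=\kn\big((a(e-1)-2e)L\big)\otimes
    \ko_\Sigma\big(a(L+K_\Sigma)\big).
  \end{equation}
  The first factor is globally generated by Lemma~\ref{lem:reg}, and
  the second one is very ample. The linear system spanned by the
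  sections $F$ is therefore not composed with a pencil, and its base
  locus is the finite set $\Delta'\cap\{ZF_0=0\}$. By Bertini's
  Theorems $C=\{F=0\}$ is irreducible and smooth outside this set,
  which is $C\cap\Delta'$.

  We look at the points of $C\cap\Delta'$. At the $r$ points over $o$
  the germ $F$ is a unit times an element of $f+\m^N$, so it is of
  type $\ks$. Over a node the tangent cone of $C$ is
  \[
    c_1\big(x^a+ax^{a-1}y\big)+c_2\big(y^a+axy^{a-1}\big)+x^2y^2\cdot
    (\text{a general form of degree }a-4).
  \]
  This is a general member of a base point free system on $\PP^1$, so
  the point is of type $M_a$. Over $Q$, and on $Q_Z$ with $k_p=a$, the
  germs $G$, $B'$ and $F$ are as in Lemma~\ref{lem:model}\,(c), and
  the coefficient of $y^2$ in $F$ is non-zero. As $k_p\geq3$, the
  point is of type $A_{k_p-1}$. Thus $C$ lies in a family
  $V=V^{irr}_{|D|}(r\ks,\kt_1,\ldots,\kt_q)$ of the required kind.

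  \smallskip
  \emph{The inequality.}
  At a singular point $p$ of $C$ let $i_p$ and $\varepsilon_p$ be the
  intersection multiplicities of $\Delta'$ with $C$ and with
  $\{B'=0\}$. In the three cases above $(i_p,\varepsilon_p)$ equals
  $\big(i(f,g),\varepsilon\big)$, $(2a,2)$ and $(k_p,1)$. By
  \eqref{eq:local} and \eqref{eq:values} the $\gamma$-invariant of the
  type of $p$ is $i_p^2/\varepsilon_p$ in each case. Since
  $D=a(\Delta'+K_\Sigma)$, we have
  \[
    \sum_pi_p=\Delta'.D=a\cdot\sum_p\varepsilon_p,
  \]
  and consequently
  \begin{align*}
    r\gamma(\ks)+\sum_{j=1}^q\gamma(\kt_j)
    &=a^2\sum_p\varepsilon_p+
    \sum_p\frac{(i_p-a\varepsilon_p)^2}{\varepsilon_p}\\
    &=D.(D-aK_\Sigma)+
    r\cdot\Big(\frac{\kappa^2}{\varepsilon}+\nu\Big).
  \end{align*}
  By Lemma~\ref{lem:model}\,(d) and \eqref{eq:delta}
  \[
    \frac{\kappa^2}{\varepsilon}+\nu\leq
    \frac\varepsilon4+\frac\varepsilon2+\ell<\frac{13}{10}\cdot\ell
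    \leq\frac43\cdot\tau^*_{ci}(\ks)-\frac\ell{30}.
  \]
  The left hand side of \eqref{eq:main} is thus less than
  $D^2-aK_\Sigma.D-r\ell/30$. For $n\to\infty$ we have
  $r/D^2\to1/(ae)^2$ and $K_\Sigma.D/D^2\to0$. So \eqref{eq:main}
  holds for large $n$, with $\eta=\ell/(31a^2e^2)$.

  \smallskip
  \emph{The obstruction.}
  Form the functionals $\lambda_p$ of Lemma~\ref{lem:residue} from
  $F$, $G$ and $B'$. Each $\lambda_p$ vanishes on $I^*_p$. Over $o$
  this follows from \eqref{eq:local} and the choice of $N$, and at the
  other points it is part of that lemma. For
  $Y\in H^0\big(\Sigma,a(L+K_\Sigma)\big)$ set
  \[
    \sigma=B^{a-2}TY\qquad\text{and}\qquad s=G\sigma.
  \]
  As $e+(a-2)(e-1)+(e-2)=a(e-1)$, we have $s\in H^0(\Sigma,D)$.

  At the singular points outside $Q_Z$ the family $F+ts$ is
  equisingular. Over $o$ we have $s\in\m^N$, and over a node
  $s\in\m^a$. Over $Q$ we have $s\in\langle x^jy\rangle$ with
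  $2j\geq k_p$, namely with $j=a-2$ if $k_p\leq a$ and with $j=a-1$
  if $k_p=a+1$. At $p\in Q_Z$, where $F_0$ and $W$ are units and $Z$,
  $G$ are coordinates, the family
  \[
    F+ts+t^2\cdot\frac{\sigma^2}{4W}
    =F_0\cdot Z^a+W\cdot\Big(G+\frac{t\sigma}{2W}\Big)^2
  \]
  is equisingular. In particular, $s$ is a tangent vector of $V$
  at~$C$.

  Suppose that $V$ is smooth at $C$. Then there is an
  $s_2\in H^0(\Sigma,D)$ such that $F+ts+t^2s_2$ is equisingular over
  $\C[t]/\langle t^3\rangle$ at all singular points. By (T2) we have
  $s_2-\sigma^2/(4W)\in I^*_p$ for $p\in Q_Z$, and $s_2\in I^*_p$ for
  all other $p$. Hence \eqref{eq:relation} gives
  \[
    \sum_{p\in Q_Z}\lambda_p\big(B^{2a-4}T^2Y^2/W\big)=0
    \qquad\text{for all }Y.
  \]
  The associated bilinear form vanishes as well. We evaluate it at
  $Y_1=Z^{a-2}Y_0^2$ and $Y_2=Y_0^a$, where $Y_0$ is a fixed section
  of $L+K_\Sigma$ without zeros on $Q_Z$. At $p\in Q_Z$ we have
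  $F\equiv Z^aF_0$ modulo $G$ and $B'=ZB$. So for every germ $\xi$ the
  residue $\lambda_p(Z^{a-2}\xi)$ is $\xi(p)$ times a non-zero
  constant which does not depend on $W$. We arrive at an equation
  \begin{equation}\label{eq:final}
    \sum_{p\in Q_Z}\frac{c_p}{W(p)}=0
  \end{equation}
  with constants $c_p\neq0$ which do not depend on $W$. By
  \eqref{eq:W} the linear forms $W\mapsto W(p)$, $p\in Q_Z$, are
  non-zero and pairwise non-proportional. The left hand side of
  \eqref{eq:final} is therefore a non-zero rational function of $W$.
  As $W$ is general, this is a contradiction, and $V$ is not smooth
  at~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
  Let $\Lambda_1,\ldots,\Lambda_e$ be general linear forms, and set
  $G=\prod_j\Lambda_j$ and $B=\sum_jG/\Lambda_j$. The zeros of $B$ on
  $\Delta=\{G=0\}$ are the $\binom e2$ nodes, and at each of them
  there are coordinates with $B=x+y$ and, up to a unit, $G=xy$. Let
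  $\kj$ be the ideal sheaf of the nodes.

  For $m\geq4$ set $F_0=B^m$ and $\kn=\kj^{m-4}$. For $m=3$ choose
  distinct constants $c_j\in\C^*$. As in \eqref{eq:node}, the sections
  $c_jB^3$ on the double lines $\{\Lambda_j^2=0\}$ form a regular
  section on $2\Delta$. We let $F_0$ be a form of degree $3(e-1)$
  extending it, and we set $\kn=\ko_{\PP^2}$. The tangent cone of
  $F_0$ at a node is then $c_j(x^3+3x^2y)+c_k(y^3+3xy^2)$, with
  discriminant $-108c_jc_k(c_j-c_k)^2\neq0$. In either case
  $\kn\big(m(e-1)-2e-1\big)$ is globally generated by
  Lemma~\ref{lem:reg}.

  Choose $L=nH$, $\pi$ and $Z$ as in the previous proof, and set
  $F=F_0+G^2W$ on $\Sigma$, where $W$ is a general section of
  $\kn(D-2eL)$. As there, $C=\{F=0\}$ is irreducible, it meets
  $\pi^*\Delta$ exactly in the $r$ points over the nodes, these points
  are of type $M_m$, and $C$ is smooth elsewhere. By
  Lemma~\ref{lem:residue}, applied to $F$, $G$ and $ZB$, the sum of
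  the $\lambda_p$ is a non-zero functional on
  $\bigoplus_p\ko_{\Sigma,p}/I^*_p$ which vanishes on the image of
  $H^0(\Sigma,D)$. By (T1) the tangent space of $V^{irr}_{|D|}(rM_m)$
  at $C$ has dimension greater than $\dim|D|-r\tau^*(M_m)$, so the
  family is not T-smooth at $C$.
\end{proof}

\end{document}
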